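\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\vol}[1]{\langle #1\rangle}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\leb}{leb}
\DeclareMathOperator{\osc}{osc}

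\begin{document}

\title{Almost sure anisotropic scaling limits of\\ long-range dependent linear random fields on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rectangular partial sums of a linear random field on $\Z^d$ whose coefficients decay like $|t_i|^{-q_i}$ along the $i$th axis, where $1<\sum 1/q_i<2$. For $d=3$, Surgailis found their finite-dimensional limits along rectangles with sides $\la^{\gamma_i}$, the exponent $\gamma$ being fixed. Assuming only finite variance, we couple the partial sums with one Gaussian field so that the uniform error is negligible in mean square for rectangles of every shape. Letting $\gamma$ range over any compact set, or over all exponents, we then find the necessary and sufficient moment condition for the error to be almost surely negligible on the iterated logarithm scale, and we determine the almost sure cluster set. The constant in the law of the iterated logarithm is the square root of a box dimension. Both this constant and the moment condition jump as the $q_i$ vary.
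\end{abstract}

{\small\noindent{\it Keywords:} scaling transition; long-range dependence; linear random field; strong invariance principle; functional law of the iterated logarithm}

\section{Introduction}

Given a stationary random field (RF) $X$ on $\Z^d$, put $S(x):=\sum_{t\in(0,x]\cap\Z^d}X(t)$ for $x\in[0,\infty)^d$. For $\gamma\in(0,\infty)^d$ write $\la^\gamma x=(\la^{\gamma_1}x_1,\dots,\la^{\gamma_d}x_d)$. The limits of finite-dimensional distributions
\begin{equation}\label{fdd}
A_{\la,\gamma}^{-1}S(\la^\gamma x)\ \longrightarrow\ V_\gamma(x),\qquad \la\to\infty,
\end{equation}
make up the scaling diagram of $X$. Under long-range dependence they may change abruptly with $\gamma$. This is known for many planar models \cite{PuS,PiS17,PiS21,S20}. Bierm\'e, Durieu and Wang \cite{BDW} proved it, in functional form and in any dimension, for a RF built from a random graph.

We consider the linear RF
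\begin{equation}\label{X}
X(t)=\sum_{s\in\Z^d}a(t-s)\vep(s),\qquad a(t)=(1+o(1))\,a_\infty(t)\quad(|t|\to\infty).
\end{equation}
The $\vep(s)$ are independent copies of a variable $\vep$ with $\E\vep=0$, $\E\vep^2=1$. The function $a_\infty$ is positive and continuous on $\R^d\setminus\{0\}$, and for some $p=(1/q_1,\dots,1/q_d)\in(0,\infty)^d$
\begin{equation}\label{hom}
a_\infty(\la^pt)=\la^{-1}a_\infty(t)\quad(\la>0),\qquad 1<Q:=p_1+\dots+p_d<2.
\end{equation}
Surgailis \cite[Theorem 4.1]{S19} identified the limits \eqref{fdd} for $d=3$ and $a_\infty(t)=(\sum_i c_i|t_i|^{q_i/\nu})^{-\nu}$, leaving out some boundary values of the $q_i$. His theorem treats one exponent $\gamma$ at a time and concerns distributions only.

For i.i.d.\ summands there is also a pathwise theory. In dimension one, finite variance gives Strassen's strong invariance principle and functional law of the iterated logarithm (LIL) \cite{Str}. In dimension $d\ge2$, Wichura \cite{Wi} showed that the LIL constant is $\sqrt d$ and that the LIL needs the finiteness of $\E[\vep^2(\log|\vep|)^{d-1}/\log\log|\vep|]$; see also \cite{Mo}. For extensions to dependent RFs see \cite{BS,Gi,BK}, and for long memory in dimension one see \cite{WLG}. The closest result known to us for long-range dependent linear RFs is the Davis--Gut law of Sang and Xiao \cite{SX}, which concerns squares in $\Z^2$ and assumes a moment of order above two.

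This paper proves a pathwise form of Surgailis's theorem, for every $d$ and in the whole range \eqref{hom}. We couple $S$ with a single Gaussian RF $Y$, whose standard deviation at $n$ we call $\sigma(n)$, so that
\[
\E\sup_{x\le n}|S(x)-Y(x)|^2=o(\sigma(n)^2),\qquad \min_i n_i\to\infty .
\]
Hence \eqref{fdd} holds in the uniform topology with no extra moment assumption. Next, let $n=(\la^{\gamma_i})$, where $\gamma$ varies in a set $\Gamma$, either an arbitrary compact set or all of $(0,\infty)^d$. We show that the same coupling has error $o(\sigma(n)\sqrt{\log\log(n_1\cdots n_d)})$ almost surely if and only if $\vep$ satisfies an explicit moment condition depending on $\Gamma$. In that case
\begin{equation}\label{LIL}
\limsup\frac{S(n)}{\sigma(n)\sqrt{2\log\log(n_1\cdots n_d)}}=\sqrt\kappa\qquad\text{a.s.},
\end{equation}
where $\kappa$ is the box dimension of a cone attached to $\Gamma$. Otherwise the ratio is a.s.\ unbounded. For a single $\gamma$ we have $\kappa=1$, and finite variance is enough. For $d=3$, $q_1=q_2=q_3=q$ and all rectangles, the answer is as follows (logarithms are truncated below at one).
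\begin{center}
\begin{tabular}{c|c|l}
$q$&$\kappa$&necessary and sufficient condition\\ \hline
$3/2<q\le2$&$1$&$\E\vep^2<\infty$\\
$2<q<5/2$&$2$&$\E[\vep^2\log|\vep|/\log\log|\vep|]<\infty$\\
$q=5/2$&$2$&$\E[\vep^2\log|\vep|]<\infty$\\
$5/2<q<3$&$3$&$\E[\vep^2(\log|\vep|)^2/\log\log|\vep|]<\infty$
\end{tabular}
\end{center}
The functional form of \eqref{LIL} recovers the scaling diagram from one realization: the cluster set is a union of reproducing kernel balls, one for each scaling limit, with radii depending on the limit.

Sec.~2 defines the quantities entering the moment condition and estimates the kernels. Sec.~3 finds the weak and almost sure limits of $Y$. The main result, Theorem~\ref{main}, is stated in Sec.~4 and proved in Sec.~5.

Some comments on the sources are due. The Gaussian limits below are the $d$-dimensional versions of those in \cite{S19}, where that extension and the logarithmic boundary cases were anticipated. Limits of the same kind occur in \cite{BDW}. Our contribution is the mode of convergence, the exact moment conditions and the cluster sets. Coupling over slowly growing blocks is a classical device \cite{Ma,Mo}. So are conditional chaining after symmetrization \cite{Po} and the separate treatment of small, intermediate and large summands \cite[Ch.~8]{LT}. We do not treat functions $a_\infty$ that change sign.

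\smallskip
{\it Notation.} Products, inequalities, $\wedge$, $\vee$, $\ceil\cdot$ and $\floor\cdot$ act on vectors coordinatewise, and a scalar stands for the vector with equal coordinates. We write $(0,x]=\prod_i(0,x_i]$, $|x|=\max_i|x_i|$, $\min x=\min_ix_i$, $\vol x=\prod_ix_i$, $p(I)=\sum_{i\in I}p_i$, $\N=\{0,1,\dots\}$ and
\[
\theta:=2-Q\in(0,1).
\]
A unit cube is a set $(m-1,m]$ with $m\in\Z^d$. The norm $\|\cdot\|_\psi$ is the Orlicz norm for $e^{x^2}-1$, and $\osc_\eta f=\sup_{|x-x'|\le\eta}|f(x)-f(x')|$ for $f$ on $[0,1]^d$. Positive constants $c,C$ may change from line to line. Throughout, side lengths $n\in[1,\infty)^d$ and logarithmic scales $y\in[0,\infty)^d$ are tied by
\[
n_i=e^{p_iy_i},\qquad\text{and}\qquad \ell=\ell(y):=\log(e^e+|y|)\sim\log\log\vol n .
\]
The same convention links $n'$ to $y'$.

\section{Preliminaries}

\subsection{The balance partition and cones of exponents}

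If $n_i=\la^{\gamma_i}$ then $y_i=q_i\gamma_i\log\la$. So an exponent corresponds to a ray of $y$'s, and a set of exponents to a \emph{cone}, meaning a nonempty set $\cC\subset(0,\infty)^d$ closed under multiplication by positive numbers. The balance conditions of \cite{S19} read $y_i=y_j$. They split $(0,\infty)^d$ into \emph{cells}: an ordered partition $(J_1,\dots,J_r)$ of $\{1,\dots,d\}$ gives the cell of those $y$ that equal $z_l$ on $J_l$, for some $z_1>\dots>z_r>0$. We call a cone \emph{admissible} if it satisfies one of the conditions
\[
\text{(A1)}\ \ \inf_{y\in\cC}\frac{\min y}{|y|}>0,\qquad\qquad
\text{(A2)}\ \ y+z\in\cC\ \text{ for all }y\in\cC,\ z\in(0,\infty).
\]
Every compact set of exponents gives (A1). Every union of cells, in particular $(0,\infty)^d$, satisfies (A2).

The contribution of scale $e^z$ to the variance will be governed by
\[
F_y(z):=p\cdot(y\wedge z)-\theta z,\quad z\in\R,\qquad\qquad D(y):=\int_\R e^{F_y(z)}\dd z .
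\]
The function $F_y$ is concave and piecewise linear, with right slope $p(\{i:y_i>z\})-\theta$. Let $P_y=[\alpha(y),\beta(y)]$ be its set of maximizers, and put
\[
L(y):=1+\beta(y)-\alpha(y),\qquad \pi(y):=y\vee\beta(y).
\]
If the $y_i$ are listed in decreasing order, then $\beta(y)$ is the first coordinate at which the accumulated weights $p_i$ reach $\theta$, and $\alpha(y)$ is the first at which they exceed $\theta$. In particular $L\equiv1$ unless $p(I)=\theta$ for some $I$. Both $\alpha$ and $\beta$ are nondecreasing in $y$ and commute with any nondecreasing map applied to all coordinates. It follows that
\begin{equation}\label{pi}
|\pi(y)-\pi(y')|\le|y-y'|,\qquad \pi(y\vee z)=\pi(y)\vee z .
\end{equation}
Since the slopes of $F_y$ belong to a fixed finite set,
\begin{equation}\label{F}
\frac{e^{F_y(z)}}{D(y)}\le\frac{Ce^{-c\dist(z,P_y)}}{L(y)}\quad(z\in\R),\qquad
\frac{e^{F_y(z)}}{D(y)}\ge\frac{c}{L(y)}\quad(z\in P_y).
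\end{equation}

For an unbounded set $A\subset[0,\infty)^d$ define
\[
\kappa(A):=\limsup_{N\to\infty}\frac{\log\#\{\ceil{\pi(y)}:y\in A,\ |y|\le N\}}{\log N}.
\]
For a cone this is the upper box dimension of $\pi(\cC)\cap[0,1]^d$. Given a cone $\cC$, let
\[
\cD_L:=\{y\vee z:\ y\in\cC,\ z\in P_y,\ L(y)\le L\},
\]
let $M(N,L)$ be the number of unit cubes that meet $\{x\in\cD_L:p\cdot x=N\}$, and set
\begin{equation}\label{Phi}
\Phi(N)=\Phi_\cC(N):=\sum_{L=1,2,4,\dots}L^{-1}M(N,L).
\end{equation}
When $L\equiv1$, this is twice the number of unit cubes meeting the section $p\cdot x=N$ of $\pi(\cC)$. Finally, let $\kappa_*$ be the least $k$ such that the $k$ smallest $p_i$ have sum at least $\theta$. Put $\chi_*=1$ if that sum equals $\theta$, and $\chi_*=0$ otherwise.

\begin{prop}\label{cones}
The following hold for large $N$.
\begin{enumerate}
\item[(i)] Fix $C_0$ and let $N/2\le N'\le2N$. The set $\{x\in\cD_L:|p\cdot x-N'|\le C_0\}$ meets at most $CM(N,4L)$ unit cubes. Hence $\Phi(N')\asymp\Phi(N)$. Moreover $\Phi(N)\le CN^d$, and $M(N,L)$ is constant in $L\ge CN$.
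\item[(ii)] For a ray, $\kappa(\cC)=1$ and $\Phi(N)\le C$.
\item[(iii)] For the cell $(J_1,\dots,J_r)$, let $k$ be least with $p(J_1\cup\dots\cup J_k)\ge\theta$, and let $\chi\in\{0,1\}$ be the indicator of equality. Then $\kappa(\cC)=k$ and $\Phi(N)\asymp N^{k-1}(\log N)^\chi$.
\item[(iv)] For $\cC=(0,\infty)^d$, $\kappa(\cC)=\kappa_*$ and $\Phi(N)\asymp N^{\kappa_*-1}(\log N)^{\chi_*}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The map $x\mapsto Nx/(p\cdot x)$ sends the set into the section $p\cdot x=N$ of $\cD_{4L}$, and on this set it differs by $O(1)$ from multiplication by $N/N'$. This gives the first two claims. The last two follow from $|x|\le CN$ on the section and $L(y)\le1+|y\vee z|$.

(ii) Let $y^0$ span the ray. Its image under $\pi$ is a ray. If $P_{y^0}$ is a point, so is the section. Otherwise the section lies on the curve $z\mapsto N(y^0\vee z)/(p\cdot(y^0\vee z))$, $z\in P_{y^0}$, of length $O(N)$, and it is empty for $L<cN$.

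(iii) We have $\beta(y)=z_k$, so $\pi(\cC)$ is a $k$-dimensional polyhedral cone. If $\chi=0$ then $\cD_L=\pi(\cC)$. If $\chi=1$ then $P_y=[z_{k+1},z_k]$. For $L\ge2$ the set $\cD_L$ then consists of the vectors equal to $z_l$ on $J_l$, $l\le k$, and to $z$ elsewhere, where $z_1>\dots>z_k\ge z>0$ and $z_k-z\le L-1$. Thus $M(N,L)\asymp N^{k-1}(L\wedge N)$.

(iv) For a finite union of cones, $\kappa$ is the maximum and $\Phi$ is comparable to the sum. In (iii) we always have $k\le\kappa_*$, and $(k,\chi)=(\kappa_*,1)$ forces $\chi_*=1$. The partition into singletons ordered by increasing $p_i$ has $(k,\chi)=(\kappa_*,\chi_*)$.
\end{proof}

\subsection{Covariance structure and kernel estimates}

Put $\rho(t):=\max_i|t_i|^{q_i}$. Then $a_\infty\asymp1/\rho$ and $\leb\{\rho\le r\}=2^dr^Q$. By \eqref{hom}, $a_\infty$ is integrable near zero and square integrable away from zero. Therefore $R(t):=\int a_\infty(u)a_\infty(u+t)\dd u$ is positive and continuous for $t\ne0$. It satisfies $R(\la^pt)=\la^{-\theta}R(t)$, so $R\asymp\rho^{-\theta}$. By homogeneity and continuity, for $g=a_\infty$ and $g=R$,
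\begin{equation}\label{cont}
g(t+v)/g(t)\to1\quad\text{uniformly as }\rho(v)/\rho(t)\to0 .
\end{equation}
Let $W$ be Gaussian white noise on $\R^d$ and define
\[
f_A(u):=\int_Aa_\infty(t-u)\dd t,\quad f_x:=f_{(0,x]},\quad Y(x):=\int f_x\dd W,\quad \sigma(n):=\|Y(n)\|_2 .
\]
Then $\int f_Af_{A'}=\int_A\int_{A'}R(t-t')\dd t\dd t'$. For $d=3$, $Y$ is the well-balanced limit of \cite{S19}. Similarly,
\[
S(x)=\sum_sh_x(s)\vep(s),\qquad h_x(s):=\sum_{t\in(0,x]\cap\Z^d}a(t-s).
\]
Let $\bar h_x$ be the same sum with $|a|$ in place of $a$. From $|a|\le C/(1\vee\rho)$ we get
\begin{equation}\label{dom}
|a(\ceil t-\ceil u)|\le Ca_\infty(t-u),\qquad \bar h_n(\ceil u)\le Cf_n(u).
\end{equation}
For $m\in[0,\infty)^d$ let $B(m):=\prod_i[-2e^{p_im_i},2e^{p_im_i}]$.

\begin{prop}\label{kernel}
\begin{enumerate}
\item[(i)] $\sigma(n)^2\asymp\vol nD(y)$. In particular $\sigma(n)\asymp\sigma(n')$ if $|y-y'|\le1$. For Borel $A\subset[-n,2n]$ we have $\|f_A\|_2^2\le C\sigma(n)^2\leb(A)/\vol n$.
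\item[(ii)] $0\le\E Y(nx)Y(n'x')\le C\sigma(n)\sigma(n')e^{-c|\pi(y)-\pi(y')|}$ for $x,x'\in[0,1]^d$.
\item[(iii)] For $u\in\R^d$ let $k$ be the least integer $\ge\min y$ with $u\in B(y\vee k)$. Then
\[
f_n(u)^2\le C\sigma(n)^2L(y)^{-1}\exp\{-c\dist(k,P_y)-p\cdot(y\vee k)\}.
\]
\item[(iv)] If $\min y$ is large enough, $z\in P_y$, and $s\in\Z^d$ has $1\le s_i\le e^{p_i(y_i\vee z)}$ for all $i$, then
\[
h_n(s)^2\ge c\,\sigma(n)^2L(y)^{-1}e^{-p\cdot(y\vee z)} .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use the formula $\rho^{-b}=b\int e^{-bz}\1(\rho\le e^z)\dd z$, $b>0$.

(i) The formula gives $\int_{[-n,n]}R\asymp D(y)$, and a bounded change of $y$ changes $D(y)$ by a bounded factor. Both claims now follow from
\[
\sigma(n)^2=\int_{[-n,n]}\prod_i(n_i-|t_i|)R(t)\dd t,\qquad \|f_A\|_2^2\le\leb(A)\int_{[-3n,3n]}R .
\]

(ii) The covariance is nonnegative and at most $C\vol{n\wedge n'}D(y\vee y')$. Checking one coordinate at a time, we find
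\[
2p\cdot(y\wedge y')+2F_{y\vee y'}(z)=p\cdot y+F_y(z)+p\cdot y'+F_{y'}(z)-\sum_ip_i|y_i\vee z-y_i'\vee z|.
\]
By (i) and \eqref{F}, the covariance divided by $\sigma(n)\sigma(n')$ is at most
\[
\frac{C}{\sqrt{L(y)L(y')}}\int\exp\big\{-c\big[\dist(z,P_y)+\dist(z,P_{y'})+|y\vee z-y'\vee z|\big]\big\}\dd z .
\]
By \eqref{pi} the bracket is at least $|\pi(y)-\pi(y')|$. Use this bound for half of the exponent and the Cauchy--Schwarz inequality for the other half.

(iii) Put $\phi(z):=\exp\{p\cdot(y\wedge z)-z\}$. Since $p\cdot(y\wedge z)+p\cdot(y\vee z)=p\cdot y+Qz$,
\begin{equation}\label{phi}
\phi(z)^2=\vol n\exp\{F_y(z)-p\cdot(y\vee z)\}.
\end{equation}
We have $f_n(u)\le C\int e^{-z}\leb\{t\in(0,n]:\rho(t-u)\le e^z\}\dd z$, and the integrand is at most $2^d\phi(z)$. If $k-1\ge\min y$, then $u\notin B(y\vee(k-1))$, so the integrand vanishes for $z\le k-1$. If $k-1<\min y$, then $\phi(z)=e^{(Q-1)z}$ for $z\le k-1$. As $\log\phi$ is Lipschitz, both cases give $f_n(u)\le C\int_k^\infty\phi(z)\dd z$. For $z\ge k\ge\min y$ we have $p\cdot(y\vee z)\ge p\cdot(y\vee k)+c(z-k)$. Now apply \eqref{phi}, \eqref{F} and $\dist(k,P_y)\le\dist(z,P_y)+z-k$.

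(iv) Let $\Sigma:=\sum_{t\in(0,n]\cap\Z^d}1/(1\vee\rho(t-s))$. Since $a\ge c/(1\vee\rho)$ outside a finite set, $h_n(s)\ge c\Sigma-C\1(\dist(s,(0,n])\le C)$. When the indicator equals one, $\Sigma\ge ce^{(Q-1)\min y}$ is large. So $h_n(s)\ge c\Sigma$ in all cases. At least $ce^{p\cdot(y\wedge z)}$ of the points $t$ satisfy $\rho(t-s)\le e^z$, whence $\Sigma\ge c\phi(z)$. Conclude by \eqref{phi} and \eqref{F}.
\end{proof}

Suprema will be handled by the following form of Dudley's bound.

\begin{lem}\label{chain}
Let $\mu$ be a measure on $(0,n]$ of mass at most $m^2$, and put $\mu(x,x'):=\mu((0,x]\triangle(0,x'])$. If a separable process $Z$ on $[0,n]$ satisfies $\|Z(x)-Z(x')\|_\psi^2\le\mu(x,x')$, then for all $\delta>0$
\[
\Big\|\sup_{\mu(x,x')\le\delta m^2}|Z(x)-Z(x')|\Big\|_\psi\le C\delta^{1/4}m .
\]
\end{lem}

\begin{proof}
We have $\mu(x,x')\le\sum_i|\mu_i(x_i)-\mu_i(x_i')|$, where the $\mu_i$ are the marginal distribution functions. So $[0,n]$ is covered by $(1+d\eta^{-2})^d$ sets of diameter at most $\eta m$ in the semimetric $\mu(\cdot,\cdot)^{1/2}$. For $\delta\le1$ the chaining inequality \cite[Theorem 2.2.4]{VW} gives the bound $Cm(\delta\log(e/\delta))^{1/2}$. Larger $\delta$ reduce to $\delta=1$.
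\end{proof}

\section{Limiting Gaussian random fields}

We study $Z_y(x):=Y(nx)/\sigma(n)$, $x\in[0,1]^d$. By Proposition~\ref{kernel}(i) and Lemma~\ref{chain}, $Y$ has a continuous version and
\begin{equation}\label{osc}
\|\osc_\eta Z_y\|_\psi\le C\eta^{1/4}\qquad\text{for all }y\text{ and }\eta>0.
\end{equation}

A \emph{regime} is a triple $\omega=(I,J,b)$, where $I,J\subset\{1,\dots,d\}$ are disjoint, $b\in\R^J$, and
\[
\text{either}\quad p(I)<\theta<p(I\cup J),\qquad\text{or}\quad J=\emptyset,\ p(I)=\theta .
\]
Write $O$ for the complement of $I\cup J$. A sequence $y$ \emph{converges to} $\omega$ if there is a real sequence $z$ such that $y_i-z$ tends to $+\infty$ on $I$, to $b_i$ on $J$, and to $-\infty$ on $O$. Let $Y_{I,J}$ be the centered Gaussian RF with covariance
\begin{equation}\label{YIJ}
\prod_{i\in I}(x_i\wedge x_i')\prod_{i\in O}x_ix_i'\int_{(0,x_J]}\int_{(0,x_J']}\int_{\R^I}R(t_I,t_J-t_J',0_O)\dd t_I\dd t_J'\dd t_J .
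\end{equation}
For $J=\emptyset$ the triple integral is replaced by $c_I:=\int_{1<\rho(t_I)\le e}R(t_I,0_O)\dd t_I$. In that case $Y_{I,\emptyset}$ is a multiple of the fractional Brownian sheet with Hurst index $1/2$ on $I$ and $1$ on $O$. Let $V_\omega$ be obtained from $Y_{I,J}$ by substituting $e^{p_ib_i}x_i$ for $x_i$, $i\in J$, and normalizing to variance one at $x=1$. The next proof exhibits \eqref{YIJ} as a finite limit of covariances, so these RFs exist.

\begin{prop}\label{weak}
\begin{enumerate}
\item[(i)] Every sequence $y$ has a subsequence converging to a regime.
\item[(ii)] Let $y\to\omega$ and $y'\to\omega$, with $y_i-y_i'\to0$ for $i\in I\cup J$. If $J=\emptyset$, assume also $L(y)/L(y')\to1$. Then $\E Z_y(x)Z_{y'}(x')\to\E V_\omega(x)V_\omega(x')$.
\item[(iii)] If $y\to\omega$, then $Z_y$ converges to $V_\omega$ in law in $C[0,1]^d$. If moreover $y_i=z$ on $J$, then $\sigma(n)^2\sim\vol ne^{\max F_y}L(y)\,\E Y_{I,J}(1)^2$.
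\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $z$ be the midpoint of $P_y$. Pass to a subsequence along which $L(y)$ and all $y_i-z$ have limits, possibly infinite. This defines $I,J,b$. If $L(y)\to\infty$, then $J=\emptyset$, and $p(I)-\theta$ is the slope of $F_y$ on $P_y$, which is zero. Otherwise, for a large constant $K$, the slopes at $z+K$ and $z-K$ are eventually $p(I)-\theta<0$ and $p(I\cup J)-\theta>0$.

(ii) We may assume $x,x'>0$. Write
\[
\E Y(nx)Y(n'x')=\int R(t)\prod_ik_i(t_i)\dd t,\qquad k_i(t_i):=\leb\big((0,n_ix_i]\cap(t_i,t_i+n_i'x_i']\big).
\]
Each $k_i$ vanishes for $|t_i|>n_i\vee n_i'$. For $i\in O$, the function $k_i/(n_in_i'x_ix_i')$ is a probability density bounded by $C/(n_i\vee n_i')$. For $i\in I$ we have $k_i/n_i\le1$, and $k_i(t_i)/n_i\to x_i\wedge x_i'$ when $t_i/n_i\to0$.

Let $J\ne\emptyset$. Substitute $e^{p_iz}t_i$ for $t_i$ and divide by
\[
e^{(p(I)+2p(J)-\theta)z}\prod_{i\in I}n_i\prod_{i\in O}n_in_i' .
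\]
The densities on $O$ now concentrate at zero. After integration in $t_O$, the integrand is at most $C\rho(t_I,t_J)^{-\theta}\1(|t_J|\le C)$. This is integrable because $p(I)<\theta<p(I\cup J)$. By dominated convergence the limit is \eqref{YIJ}, with $x_i,x_i'$ multiplied by $e^{p_ib_i}$ on $J$.

Let $J=\emptyset$. Put $\beta:=\min_Iy_i$ and $\alpha:=\max_O(y_i\vee y_i')$, so that $\beta-\alpha\sim L(y)\to\infty$. Divide the integral by $\prod_In_i\prod_On_in_i'$, fix a large $K$, and split into three ranges.

The range $\log\rho(t_I)\ge\beta-K$ contributes at most
\[
C\int_{\beta-K}^\infty\exp\Big\{\sum_{i\in I}p_i(y_i\wedge z)-\theta z\Big\}\dd z\le C(K+1).
\]
For the range $\log\rho(t_I)\le\alpha+K$, choose $j\in O$ with $y_j\vee y_j'=\alpha$. The bound on the $j$th density shows that this range contributes at most
\[
Ce^{-p_j\alpha}\int_{\rho(t_I,t_j)\le e^{\alpha+K}}\rho(t_I,t_j)^{-\theta}\dd t_I\dd t_j\le Ce^{p_jK}.
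\]
In the middle range, $R(t)/R(t_I,0_O)$ and $k_i(t_i)/(n_i(x_i\wedge x_i'))$, $i\in I$, are uniformly close to one when $K$ is large; see \eqref{cont}. By homogeneity and $p(I)=\theta$, the integral of $R(t_I,0_O)$ over that range is $c_I(\beta-\alpha-2K)$. Dividing by $L(y)$, passing to the limit and then letting $K\to\infty$, we obtain \eqref{YIJ}.

In both cases the same computation for the pairs $(y,y)$ and $(y',y')$ at $x=x'=1$ gives the asymptotics of $\sigma(n)$ and $\sigma(n')$. This proves (ii). Together with \eqref{osc}, it also proves (iii).
\end{proof}

We turn to almost sure limits. For $\delta>0$, let $U_\delta(\omega)$ consist of those $y$ with $\min y>1/\delta$ for which some $z$ satisfies
\[
y_i-z>1/\delta\ \text{ on }I,\qquad|y_i-z-b_i|<\delta\ \text{ on }J,\qquad y_i-z<-1/\delta\ \text{ on }O.
\]
A cone $\cC$ \emph{reaches} $\omega$ if it meets every $U_\delta(\omega)$. We then put $\kappa_\cC(\omega):=\lim_{\delta\downarrow0}\kappa(\cC\cap U_\delta(\omega))$. Let $\cK_\omega$ be the unit ball of the reproducing kernel Hilbert space of $V_\omega$. It consists of the continuous $f$ with $|\varphi(f)|\le\|\varphi(V_\omega)\|_2$ for every finite linear combination $\varphi$ of point evaluations. Set
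\begin{equation}\label{K}
\cK(\cC):=\bigcup_{\omega\text{ reached by }\cC}\sqrt{\kappa_\cC(\omega)}\;\cK_\omega .
\end{equation}
Limits \emph{along} $\cC$ are taken as $\min y\to\infty$ with $y\in\cC$. A family of functions is \emph{relatively compact along} $\cC$ if every sequence taken along $\cC$ has a uniformly convergent subsequence. The limits form its \emph{cluster set}.

\begin{thm}\label{gauss}
Let $\cC$ be admissible. Almost surely, $Z_y/\sqrt{2\ell}$ is relatively compact along $\cC$ with cluster set $\cK(\cC)$, and $\limsup\pm Z_y(1)/\sqrt{2\ell}=\sqrt{\kappa(\cC)}$ along $\cC$.
\end{thm}

\begin{proof}
\emph{Step 1: compactness.} We have $\sum_{y\in\N^d}e^{-(d+1)\ell(y)}<\infty$. So \eqref{osc} and the Borel--Cantelli lemma give
\begin{equation}\label{asosc}
\limsup_{|y|\to\infty}\ell^{-1/2}\osc_\eta Z_y\le C\eta^{1/4}\qquad\text{a.s.}
\end{equation}
This holds first for $y\in\N^d$, and then for all $y$ by comparison with $\ceil y$. As $Z_y(0)=0$, relative compactness follows. If $|y-y'|\le\eta\le1$, then $\sigma(n')/\sigma(n)=1+O(\sqrt\eta)$ by Proposition~\ref{kernel}(i). Applying \eqref{asosc} at $y\vee y'$ we get
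\begin{equation}\label{near}
\limsup_{|y|\to\infty}\ \sup_{|y'-y|\le\eta}\ell^{-1/2}\|Z_y-Z_{y'}\|_\infty\le C\eta^{1/4}\qquad\text{a.s.}
\end{equation}

\emph{Step 2: upper bound.} Let $A$ be unbounded, let $\varphi$ be a finite linear combination of evaluations, and put $v:=\sup_{y\in A}\|\varphi(Z_y)\|_2$. We claim that
\begin{equation}\label{up}
\limsup_{y\in A,\,|y|\to\infty}|\varphi(Z_y)|/\sqrt{2\ell}\le v\sqrt{\kappa(A)}\qquad\text{a.s.}
\end{equation}
Group the points $y$ by the values of $m=\ceil{\pi(y)}$ and $j=\floor{\log_2L(y)}$. Within its group, give $y$ the position $((e^{y_i-m_i})_i,2^{-j}L(y))\in[0,2]^{d+1}$.

Take a sequence of pairs $y,y'$ from common groups whose positions differ by $o(1)$, and suppose $y\to\omega$. Then $y_i-m_i$ is bounded on $I\cup J$ and tends to $-\infty$ on $O$. Hence the hypotheses of Proposition~\ref{weak}(ii) hold, and $\|\varphi(Z_y)-\varphi(Z_{y'})\|_2\to0$. By Proposition~\ref{weak}(i), the assumption $y\to\omega$ can be dropped. Partitioning $[0,2]^{d+1}$ finely, we can therefore split every group into at most $C_\delta$ parts on which $\varphi(Z_y)$ has $L^2$-diameter at most $\delta$.

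Choose one point of $A$ in each cube of the grid $\eta\Z^d$ that meets $A$. The chosen points with $N/2<|y|\le N$ number $O(N^d)$ and lie in at most $N^{\kappa(A)+o(1)}$ parts. Pick one of them as a representative in each part. By Gaussian tail bounds and the Borel--Cantelli lemma, a.s.\ for all large dyadic $N$, every representative has $|\varphi(Z_y)|\le v\sqrt{2(\kappa(A)+\delta)\log N}$. Likewise, the value at every chosen point is within $\delta\sqrt{2(d+1)\log N}$ of the value at its representative. Use \eqref{near} and let $\delta,\eta\to0$ to obtain \eqref{up}.

\emph{Step 3: lower bound.} Fix points $x^1,\dots,x^r$, and let $\Gamma_y$ be the covariance matrix of $\mathbf Z_y:=(Z_y(x^l))_{l\le r}$. For $w\in\R^r$ with Euclidean norm $\|w\|^2\le\kappa(A)$, we claim that
\begin{equation}\label{low}
\liminf_{y\in A,\,|y|\to\infty}\big\|\mathbf Z_y/\sqrt{2\ell}-\Gamma_y^{1/2}w\big\|=0\qquad\text{a.s.}
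\end{equation}
This is clear for $w=0$. As $\Gamma_y$ is bounded, we may otherwise assume $\|w\|^2<k<\kappa(A)$. For arbitrarily large $N$, the map $\ceil{\pi(\cdot)}$ takes at least $N^k$ values on $\{y\in A:N/2<|y|\le N\}$. So this set has a subset $A_N$ of $N^{k-o(1)}$ points whose images under $\pi$ are $(\log N)^2$-separated.

Let $\Gamma$ be the covariance matrix of $(\mathbf Z_y)_{y\in A_N}$ and $\Gamma_0$ its block diagonal part. By Proposition~\ref{kernel}(ii), in operator norm,
\[
\|\Gamma^{1/2}-\Gamma_0^{1/2}\|^2\le\|\Gamma-\Gamma_0\|\le CN^de^{-c(\log N)^2}.
\]
Write $(\mathbf Z_y)=\Gamma^{1/2}(G_y)$ in law, with independent standard normal vectors $G_y$. Then $\E\sum_{A_N}\|\mathbf Z_y-\Gamma_y^{1/2}G_y\|^2\to0$. The independent events $\{\|G_y-\sqrt{2\log N}\,w\|\le1\}$ have probability $N^{-\|w\|^2+o(1)}$. So one of them occurs with probability tending to one. Thus the minimum over $A_N$ of the norm in \eqref{low} tends to zero in probability, and a.s.\ along a subsequence.

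\emph{Step 4: conclusion.} Almost surely, \eqref{up} holds for all $\varphi$ with rational data and all unbounded sets $A=\cC\cap U_\delta(\omega)$ with rational $\delta,b$. Suppose that $Z_y/\sqrt{2\ell}\to f$ for a sequence along $\cC$. We may assume $y\to\omega$. Each $U_\delta(\omega)$ contains a set of the same kind with rational data that contains the tail of the sequence. By Proposition~\ref{weak}, the covariance of $Z_y$ tends to that of $V_\omega$ uniformly over $y\in U_\delta(\omega)$ as $\delta\to0$. Hence $|\varphi(f)|\le\sqrt{\kappa_\cC(\omega)}\,\|\varphi(V_\omega)\|_2$, and by continuity $f\in\cK(\cC)$.

Conversely, let $f\in\sqrt{\kappa_\cC(\omega)}\,\cK_\omega$, and let $x^1,\dots,x^r$ be an $\eta$-net of $[0,1]^d$. Then $(f(x^l))_l=\Gamma_\omega^{1/2}w$ with $\|w\|^2\le\kappa_\cC(\omega)$, where $\Gamma_\omega$ is the covariance matrix of $(V_\omega(x^l))_l$. Apply \eqref{low} to $A=\cC\cap U_\delta(\omega)$. Letting $\delta\to0$, then $\eta\to0$, and using \eqref{asosc}, we see that $f$ is a.s.\ a cluster point. Cluster sets are closed, so it suffices to do this for a countable dense subset of $\cK(\cC)$.

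Finally, either of (A1), (A2) gives $\kappa(\cC\cap\{\min y>z\})=\kappa(\cC)$ for all $z$. Apply \eqref{up} and \eqref{low} to these sets at the single point $x=1$, where the variance is one.
\end{proof}

\section{The main result}

Put $\Delta(n):=\sup_{0\le x\le n}|S(x)-Y(x)|$. For a real variable $\xi$ let $N_\xi:=\ceil{\log(e^e+|\xi|)}$. Recall $\Phi_\cC$ from \eqref{Phi} and $\cK(\cC)$ from \eqref{K}.

\begin{thm}\label{main}
Let $d\ge1$ and let $X$ satisfy \eqref{X}--\eqref{hom}, with $\E\vep=0$ and $\E\vep^2=1$. The innovations and the white noise $W$ can be defined on one probability space so that the following hold.
\begin{enumerate}
\item[(i)] $\|\Delta(n)\|_2=o(\sigma(n))$ as $\min n\to\infty$.
\item[(ii)] For every admissible cone $\cC$ the following are equivalent, all limits being along $\cC$:
\begin{enumerate}
\item[(a)] $\E\big[\vep^2\,\Phi_\cC(N_\vep)/\log N_\vep\big]<\infty$;
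\item[(b)] $\Delta(n)=o(\sigma(n)\sqrt\ell\,)$ a.s.;
\item[(c)] a.s., the functions $S(nx)/(\sigma(n)\sqrt{2\ell})$, $x\in[0,1]^d$, are relatively compact with cluster set $\cK(\cC)$;
\item[(d)] $\limsup\pm S(n)/(\sigma(n)\sqrt{2\ell})=\sqrt{\kappa(\cC)}$ a.s.;
\item[(e)] $\limsup|S(n)|/(\sigma(n)\sqrt\ell\,)<\infty$ with positive probability.
\end{enumerate}
\end{enumerate}
\end{thm}

We first specialize to one exponent $\gamma$. Let $g:=(q_i\gamma_i)$, let $z$ be the midpoint of $P_g$, and put
\[
I:=\{i:g_i>z\},\qquad J:=\{i:g_i=z\},\qquad H(\gamma):=\tfrac12\Big(\sum_i\gamma_i+\max F_g\Big).
\]
Let $A_{\la,\gamma}:=\la^{H(\gamma)}\big(1+(\beta(g)-\alpha(g))\log\la\big)^{1/2}$. Theorem~\ref{main}, with Propositions \ref{cones}(ii) and \ref{weak}(iii), gives the following.

\begin{cor}\label{ray}
For every $\gamma\in(0,\infty)^d$, and with no further moment assumption, $A_{\la,\gamma}^{-1}S(\la^\gamma\,\cdot)$ converges in law to $Y_{I,J}$ in the uniform norm on $[0,1]^d$. After division by $\sqrt{2\log\log\la}$, this family is a.s.\ relatively compact as $\la\to\infty$. Its cluster set is the reproducing kernel unit ball of $Y_{I,J}$.
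\end{cor}

Replacing $\la$ by a multiple extends this to any bounded rectangle. For $d=3$, comparison of covariances shows that the limits $\mathcal Y_1,\mathcal Y_2,\mathcal Y_3,\mathcal Y_{12},\mathcal Y_{23},\mathcal Y_0$ of \cite{S19} are the RFs $Y_{I,J}$ with $(I,J)$ equal, in this order, to
\[
(\{2,3\},\{1\}),\quad(\{3\},\{2\}),\quad(\emptyset,\{3\}),\quad(\{3\},\{1,2\}),\quad(\emptyset,\{2,3\}),\quad(\emptyset,\{1,2,3\}).
\]
So Corollary~\ref{ray} contains \cite[Theorem 4.1]{S19}.

Now take $\cC=(0,\infty)^d$, which reaches every regime. On $U_\delta(\omega)$ with $\delta$ small, $\pi(y)$ equals $y_i$ on $I$. Its other coordinates equal $z+O(1)$ if $J\ne\emptyset$, and $\min_Iy_i$ if $J=\emptyset$. Hence $\kappa_\cC(\omega)=\#I+\1(J\ne\emptyset)$, and Proposition~\ref{cones}(iv) yields the next corollary.

\begin{cor}\label{all}
Let $\min n\to\infty$ with no restriction on the shape of $n$. The weak limit points of $S(n\,\cdot)/\sigma(n)$ in the uniform norm are exactly the RFs $V_\omega$. Each of (b)--(e) is equivalent to
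\[
\E\big[\vep^2N_\vep^{\kappa_*-1}(\log N_\vep)^{\chi_*-1}\big]<\infty .
\]
The constant in (d) is $\sqrt{\kappa_*}$, and the cluster set in (c) is $\bigcup_\omega\sqrt{\#I+\1(J\ne\emptyset)}\;\cK_\omega$.
\end{cor}

\begin{remark}
If all $q_i=q\in(d/2,d)$, then $\kappa_*=\ceil{2q-d}$, and $\chi_*=1$ exactly when $2q$ is an integer. This gives the table in Sec.~1. If $q>d-1/2$, then $\pi$ is the identity. For a compact set $\Gamma$ of exponents with $\sum_i\gamma_i=1$, the function $\Phi(N)$ is then comparable to the number of balls of radius $1/N$ needed to cover $\Gamma$. The squared LIL constant is one plus the upper box dimension of $\Gamma$, so it need not be an integer.
\end{remark}

\begin{remark}\label{conv}
Zero mean and finite variance are themselves necessary. If the $\vep(s)$ are merely i.i.d., the series \eqref{X} converge a.s.\ in a fixed order, and (e) holds, then $\E\vep^2<\infty$ and $\E\vep=0$. This is proved at the end of Sec.~5.
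\end{remark}

\section{Proof of Theorem \ref{main}}

The main work is a bounded LIL whose constant is proportional to the standard deviation of the innovations. We begin with the estimate that controls intermediate summands.

\begin{lem}\label{middle}
Let $\ell\ge e$, and let $\zeta_s\ge0$ be independent with $\sum_s\E\zeta_s^2\le C_1\ell$. Then
\[
\P\Big(\sum_s\zeta_s\1(\zeta_s>1)\ge(2C_1+3)\ell\Big)\le\sum_s\P(\zeta_s>\ell)+\ell^{-2}\sum_s\P(\zeta_s>1).
\]
\end{lem}

\begin{proof}
Put $\zeta_s':=\zeta_s\1(1<\zeta_s\le\ell)$ and $u:=\ell^{-1}\log\ell$. The function $(e^{ux}-1)/x^2$ is convex for $x>0$ and is at most $2u$ at $x=1$ and $x=\ell$. So $e^{u\zeta_s'}\le1+2u\zeta_s^2$, and $\E\exp(u\sum\zeta_s')\le\ell^{2C_1}$. Therefore $\P(\sum\zeta_s'\ge(2C_1+2)\ell)\le\ell^{-2}$. If the event of the lemma occurs and all $\zeta_s\le\ell$, then some $s$ has both $\zeta_s>1$ and $\sum_{s'\ne s}\zeta_{s'}'\ge(2C_1+2)\ell$. For each $s$ these two events are independent. Sum over $s$.
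\end{proof}

For centered i.i.d.\ variables $\xi(s)$ write $S_\xi(x):=\sum_sh_x(s)\xi(s)$ and $S_\xi^*(n):=\sup_{x\le n}|S_\xi(x)|$.

\begin{prop}\label{bounded}
Let $\E\xi=0$ and $\E\xi^2<\infty$. Then $\|S_\xi^*(n)\|_2\le C\|\xi\|_2\,\sigma(n)$. If $\xi$ satisfies condition (a) for a cone $\cC$, then also
\[
\limsup_{y\in\cC,\,|y|\to\infty}\frac{S_\xi^*(n)}{\sigma(n)\sqrt\ell}\le C\|\xi\|_2\qquad\text{a.s.}
\]
The constant $C$ does not depend on the law of $\xi$.
\end{prop}

\begin{proof}
By Proposition~\ref{cones}(i), condition (a) is unaffected by multiplying $\xi$ by a constant or adding a bounded variable. So let $\|\xi\|_2=1$.

\emph{Step 1: random signs.} Let $\delta_s$ be independent symmetric signs, and let $b_s$ be numbers with $\sum b_s^2\bar h_n(s)^2<\infty$. Give each $t\in(0,n]\cap\Z^d$ the mass $\mu\{t\}:=\sum_sb_s^2\bar h_n(s)|a(t-s)|$. Then $\sum_sb_s^2(h_x(s)-h_{x'}(s))^2\le\mu(x,x')$. Hoeffding's inequality and Lemma~\ref{chain} give
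\begin{equation}\label{rad}
\Big\|\sup_{x\le n}\Big|\sum_s\delta_sb_sh_x(s)\Big|\Big\|_\psi^2\le C\sum_sb_s^2\bar h_n(s)^2 .
\end{equation}
The first assertion follows by symmetrization, since $\sum\bar h_n^2\le C\sigma(n)^2$ by \eqref{dom}.

\emph{Step 2: common envelopes.} By monotonicity of $S^*_\xi$ and Proposition~\ref{kernel}(i), it suffices to consider $y$ in $\mathcal T:=\{\ceil{y^0}:y^0\in\cC\}$. Divide $\mathcal T$ into classes $\tau$ according to three data: the point $\pi(y)$, the set $\{i:y_i\ge\beta(y)\}$, and the power of two $L$ with $L\le L(y)<2L$. Each class is finite, and $|y|$ and $\ell$ are constant on it. Put
\[
\cM_\tau:=\{y\vee k:\ y\in\tau,\ k\in P_y\cap\Z\}.
\]
These sets have three properties.
\begin{itemize}
\item $\#\cM_\tau\le2L$. Indeed, $y\vee k$ equals $\pi(y)_i$ where $y_i\ge\beta(y)$ and equals $k$ elsewhere, and $0\le\min\pi(y)-k<2L$.
\item A point $m$ lies in $\cM_\tau$ for at most $2^d$ classes with a given $L$, because $\pi(m)=\pi(y)$. Also $|m|=|y|$.
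\item $\cM_\tau\subset\{\ceil x:x\in\cD_{2L}\}$, because $\alpha$ and $\beta$ commute with $\ceil\cdot$.
\end{itemize}
For $y\in\tau$ and any integer $k$, the point $y\vee k$ is within $\dist(k,P_y)$ of $\cM_\tau$. So Proposition~\ref{kernel}(iii) and \eqref{dom} give $\bar h_n(s)\le C\sigma(n)u_\tau(s)$ for all $y\in\tau$, where
\[
u_\tau(s)^2:=L^{-1}\max\big\{e^{-c|v|-p\cdot(m+v)}:\ m\in\cM_\tau,\ m+v\in\N^d,\ s\in B(m+v)\big\}.
\]
The box $B(m+v)$ contains at most $Ce^{p\cdot(m+v)}$ lattice points. Hence $\sum_su_\tau(s)^2\le C_1$, with $C_1$ independent of $\tau$.

\emph{Step 3: large and intermediate summands.} Put $\zeta_s:=\sqrt\ell\,u_\tau(s)|\xi(s)|$, and let $E_\tau$ be the event in Lemma~\ref{middle}. We show that $\sum_\tau\P(E_\tau)<\infty$. Sorting the sites by the pair $(m,v)$ that attains the maximum, the lemma gives
\begin{equation}\label{sum}
\sum_\tau\P(E_\tau)\le C\sum_\tau\sum_{m\in\cM_\tau}\sum_v\sum_\pm\frac{e^{-c|v|}}{L\ell}\;r\,\P(\xi^2>r),\qquad r:=\ell^{\pm1}L\,e^{c|v|+p\cdot(m+v)}.
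\end{equation}
Call $e^{-c|v|}/(L\ell)$ the weight of a term. For fixed $(m,v)$ the weights add up to at most $Ce^{-c|v|}$.

Since $1\le L\le1+|m|$ and $\ell=\log(e^e+|m|)$, the inequality $\log r<N+1$, with $N\ge1$, implies $|m|\le C(N+|v|)$. So for fixed $N$ such terms have finite total weight. Those among them with $|v|>\sqrt N$ have total weight at most $C\sum_ve^{-c|v|}|v|^{2d}\le C$.

Now let $N$ be large, $|v|\le\sqrt N$ and $N\le\log r<N+1$. Then $p\cdot m=N+O(\sqrt N)$ and $\log\ell=\log\log N+O(1)$. For fixed $v$, $L$ and sign, $p\cdot m$ is therefore confined to an interval of bounded length. By Step 2 and Proposition~\ref{cones}(i), there are at most $CM(N,8L)$ such pairs $(\tau,m)$. Summing over $v$ and $L$, these terms have total weight at most $C\Phi(N)/\log N$.

Consequently \eqref{sum} is at most
\[
C+C\,\E\sum_{3\le N<\log\xi^2}e^N\Big(1+\frac{\Phi(N)}{\log N}\Big)\le C\,\E\Big[1+\xi^2+\xi^2\,\frac{\Phi(N_\xi)}{\log N_\xi}\Big]<\infty .
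\]
Here we used Proposition~\ref{cones}(i): the polynomial bound for $N\le\log|\xi|$, and the doubling property for larger $N$. So a.s.\ only finitely many $E_\tau$ occur.

\emph{Step 4: small summands.} For $y\in\tau$ put $\xi'(s):=\xi(s)\1(\zeta_s\le1)$. Off $E_\tau$ we have $\sum_su_\tau(s)|\xi(s)-\xi'(s)|\le C\sqrt\ell$. Since $\E\xi=0$, also
\[
\sum_su_\tau(s)|\E\xi'(s)|\le\ell^{-1/2}\sum_s\E\zeta_s^2\le C_1\sqrt\ell .
\]
It remains to bound $T:=\sigma(n)^{-1}\sup_{x\le n}|\sum_sh_x(s)(\xi'(s)-\E\xi'(s))|$. By symmetrization and \eqref{rad}, applied conditionally on $\xi$,
\[
\E e^{\sqrt\ell\,T}\le C\,\E\exp\Big\{C\sum_s\zeta_s^2\1(\zeta_s\le1)\Big\}\le C\prod_s(1+C\E\zeta_s^2)\le Ce^{C_2\ell}.
\]
Thus $\P(T>(C_2+d+1)\sqrt\ell)\le Ce^{-(d+1)\ell}$, which is summable over $y\in\N^d$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\noindent{\it The coupling.} Cut $\R$ at the points $\pm j^2$, $j\in\N$, into intervals closed on the right. Call a product $\Lambda$ of $d$ such intervals a \emph{block}. Write $|\Lambda|$ for its volume and $\vep(\Lambda):=\sum_{s\in\Lambda\cap\Z^d}\vep(s)$. In each block, couple $\vep(\Lambda)$ with $W(\Lambda)$ by the quantile transform. Then draw the innovations in $\Lambda$ and the noise in $\Lambda$ from their conditional laws given these sums. Do this independently for different blocks. The central limit theorem and the equality of second moments give
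\begin{equation}\label{clt}
\delta_\Lambda:=|\Lambda|^{-1}\E(\vep(\Lambda)-W(\Lambda))^2\to0,\qquad|\Lambda|\to\infty .
\end{equation}
The $i$th side of the block containing $u$ has length at most $3(1\vee|u_i|)^{1/2}$. Proposition~\ref{kernel}(iii) gives $f_n(u)^2\le C\sigma(n)^2/\prod_i(n_i\vee|u_i|)$. Hence
\begin{equation}\label{v}
v_\Lambda:=\sigma(n)^{-2}\int_\Lambda f_n^2\le C\vol n^{-1/2},\qquad\sum_\Lambda v_\Lambda=1 .
\end{equation}

\medskip
\noindent{\it Proof of (i).} All $o(\cdot)$ terms below refer to $\min n\to\infty$ and are uniform in $x\le n$. We first show that
\begin{equation}\label{point}
\|S(x)-Y(x)\|_2=o(\sigma(n)).
\end{equation}
Let $\bar f_x$ be obtained by averaging $f_x$ over each block. Replacing both kernels by $\bar f_x$, we get
\[
\|S(x)-Y(x)\|_2\le\|h_x(\ceil\cdot)-f_x\|_2+2\|f_x-\bar f_x\|_2+\sigma(n)\Big(\sum_\Lambda\delta_\Lambda v_\Lambda\Big)^{1/2}.
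\]
Only finitely many blocks have volume below a given bound. So the last term is $o(\sigma(n))$ by \eqref{clt} and \eqref{v}.

For the first term, \eqref{X}, \eqref{cont} and \eqref{dom} show that for each $\delta>0$ there is $K$ with
\[
|a(\ceil t-\ceil u)-a_\infty(t-u)|\le a_\infty(t-u)\big(\delta+C\1(|t-u|\le K)\big).
\]
Integrate over $t\in(0,\floor x]$ and use Young's inequality. This gives $\|h_x(\ceil\cdot)-f_{\floor x}\|_2\le\delta\sigma(n)+C_K\vol n^{1/2}$. Here $\vol n=o(\sigma(n)^2)$, because $D(y)\ge ce^{2(Q-1)\min y}$. Also $\|f_x-f_{\floor x}\|_2=o(\sigma(n))$ by Proposition~\ref{kernel}(i).

For the second term, let $u$ and $u+w$ lie in one block. Then $|w_i|\le\eta(n_i\vee|u_i|)$ with $\eta:=3(\min n)^{-1/2}$. Write $w=w'+w''$, where $w'$ keeps the coordinates with $|u_i|\le2n_i$ and $w''$ keeps the others. Then
\[
f_x(u+w)=\int_{(0,x]-w'}a_\infty(t-u-w'')\dd t,\qquad|w_i'|\le2\eta n_i,\quad|w_i''|\le2\eta|t_i-u_i| .
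\]
By \eqref{cont}, $|f_x(u+w)-f_x(u)|\le o(1)f_n(u)+2f_A(u)$, where $A:=\partial(0,x]+[-2\eta n,2\eta n]$. The same bound holds for $|\bar f_x(u)-f_x(u)|$. Since $\leb(A)\le C\eta\vol n$, Proposition~\ref{kernel}(i) completes the proof of \eqref{point}.

Next fix $K$ and write $\vep=\vep'+\vep''$, where $\vep'$ is $\vep\1(|\vep|\le K)$ minus its mean. By Hoeffding's inequality, \eqref{dom} and Proposition~\ref{kernel}(i), Lemma~\ref{chain} applies to $S_{\vep'}/\sigma(n)$, with $\mu$ equal to $C_K/\vol n$ times counting measure. Put
\[
G_n(x):=\sigma(n)^{-1}\big(S_{\vep'}(nx)-Y(nx)\big),\qquad x\in[0,1]^d .
\]
Together with \eqref{osc}, this gives
\begin{equation}\label{oscG}
\|\osc_\eta G_n\|_\psi\le C_K\eta^{1/4}\qquad\text{for }\min n\ge1/\eta .
\end{equation}
Take a finite $\eta$-net of $[0,1]^d$. Then $\Delta(n)$ is at most the maximum of $|S(nx)-Y(nx)|$ over the net, plus $\sigma(n)\osc_\eta G_n+2S^*_{\vep''}(n)$. By \eqref{point}, \eqref{oscG} and Proposition~\ref{bounded},
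\[
\limsup\|\Delta(n)\|_2/\sigma(n)\le C_K\eta^{1/4}+C\|\vep''\|_2 .
\]
Let $\eta\to0$ and then $K\to\infty$.

\medskip
\noindent{\it Proof of (a)$\Rightarrow$(b).} By \eqref{point} and Proposition~\ref{bounded}, $\|G_n(x)\|_2\le\delta:=C\|\vep''\|_2+1/K$ once $\min n$ is large. The variable $G_n(x)$ is a sum of independent centered contributions $G_\Lambda$ of the blocks, and $\|G_\Lambda\|_\psi^2\le C_Kv_\Lambda$. Take $u=\pm\sqrt\ell/\delta$. By \eqref{v}, $|u|^3\max_\Lambda v_\Lambda^{1/2}\to0$. Taylor's formula gives
\[
\E e^{uG_n(x)}\le\prod_\Lambda\Big(1+\tfrac12u^2\E G_\Lambda^2+C_K|u|^3v_\Lambda^{3/2}\Big)\le e^{\ell/2+o(1)} .
\]
Hence $\P(|G_n(x)|>(d+2)\delta\sqrt\ell)\le Ce^{-(d+1)\ell}$. Apply the Borel--Cantelli lemma over $y\in\N^d$ to this bound on an $\eta$-net, and to \eqref{oscG}. Letting $\eta\to0$, we obtain
\[
\limsup_{\min y\to\infty}\ell^{-1/2}\|G_n\|_\infty\le C\delta\qquad\text{a.s.},
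\]
first over $\N^d$, and then over all $y$ by comparison with $\ceil y$. The variable $\vep''$ satisfies (a). So Proposition~\ref{bounded} gives $\limsup\Delta(n)/(\sigma(n)\sqrt\ell)\le C\delta$ a.s.\ along $\cC$, with $C$ independent of $K$. Let $K\to\infty$.

\medskip
By Theorem~\ref{gauss}, (b) implies (c) and (d). Each of these implies (e).

\medskip
\noindent{\it Proof of (e)$\Rightarrow$(a).} For an integer $z_0$ and a function $g$ of $n$, put
\[
\|g\|_*:=\sup\big\{|g(n)|/(\sigma(n)\sqrt\ell\,):\ y\in\cC,\ \min y\ge z_0\big\},\qquad w(s):=\|h_\cdot(s)\|_*\le C .
\]
By (e), $\|S\|_*<\infty$ with positive probability for all large $z_0$. Since each $w(s)$ is finite, this is a tail event and has probability one. Thus $\|S_{\tilde\vep}\|_*<\infty$ a.s., where $\tilde\vep$ is the difference of two independent copies of the innovations. L\'evy's inequality \cite[Proposition 2.3]{LT} gives
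\[
\P\big(\sup_sw(s)|\tilde\vep(s)|>t\big)\le2\P(\|S_{\tilde\vep}\|_*>t)<1
\]
for some $t$. By independence, $\sum_s\P(w(s)|\tilde\vep|>t)<\infty$. That is,
\begin{equation}\label{count}
\E\,\mathcal N(|\tilde\vep|/t)<\infty,\qquad\text{where }\mathcal N(x):=\#\{s:w(s)x>1\}.
\end{equation}

We bound $\mathcal N(x)$ from below for large $x$. Put $N:=2\log x$, and for powers of two $L\le N^2$ put $N(L):=N-\log(C_3L\log N)$. Consider a cube $(m-1,m]$ counted by $M(N(L),L)$. It contains a point $y\vee z$ with $y\in\cC$, $z\in P_y$, $L(y)\le L$ and $p\cdot(y\vee z)=N(L)$. Under (A1), $\min y\ge cN\ge z_0$. Under (A2), we add $z_0$ to $y$, $z$ and $m$, which changes only the constants below.

For $z_0$ large, there are at least $ce^{N(L)}$ sites $s$ with
\[
e^{p_i(m_i-2)}<s_i\le e^{p_i(m_i-1)},\qquad i=1,\dots,d .
\]
By Proposition~\ref{kernel}(iv), each of them has $w(s)^2\ge ce^{-N(L)}/(L\log N)=cC_3x^{-2}$. This exceeds $x^{-2}$ if $C_3$ is large. Different cubes give disjoint sets of sites. Each cube occurs for boundedly many $L$, since $p\cdot m=N(L)+O(1)$. Hence
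\[
\mathcal N(x)\ge\frac{cx^2}{\log N}\sum_{L\le N^2}\frac{M(N(L),L)}{L}\ge\frac{cx^2\,\Phi(N)}{\log N}.
\]
The last step uses Proposition~\ref{cones}(i), which gives $M(N,L/4)\le CM(N(L),L)$ and shows that $M(N,L)$ is constant for $L\ge CN$. By \eqref{count}, $\tilde\vep$ satisfies (a). By Fubini's theorem, so does $\vep-b$ for some real $b$, and therefore so does $\vep$. This proves Theorem~\ref{main}. \qed

\medskip
\noindent{\it Proof of Remark \ref{conv}.} We use Feller's symmetrization argument \cite{Fe}. As above, $2\P(\|S_{\tilde\vep}\|_*>t)<1$ for some $t$; that step used no moments. Let $\xi:=\tilde\vep\1(|\tilde\vep|\le K)$. Since $2\xi-\tilde\vep$ has the law of $\tilde\vep$, we get $\P(\|S_\xi\|_*>t)<1$. The variable $\xi$ is bounded and $\kappa(\cC)\ge1$, so (d) gives $\|S_\xi\|_*\ge\|\xi\|_2$ a.s. Hence $\|\xi\|_2\le t$ for all $K$, and $\E\vep^2<\infty$. The series \eqref{X} with centered innovations then converges. As $\sum_sa(s)=\infty$, it follows that $\E\vep=0$. \qed

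\begin{thebibliography}{99}\small

\bibitem{BDW} H.~Bierm\'e, O.~Durieu and Y.~Wang, Invariance principles for operator-scaling Gaussian random fields. \emph{Ann. Appl. Probab.} 27 (2017), 1190--1234.

\bibitem{BK} S.~Bonnerjee and S.~Karmakar, Strong approximations for dependent random fields. arXiv:2610.38202.

\bibitem{BS} A.~Bulinski and A.~Shashkin, Strong invariance principle for dependent random fields. arXiv:math/0608237.

\bibitem{Fe} W.~Feller, An extension of the law of the iterated logarithm to variables without variance. \emph{J. Math. Mech.} 18 (1968), 343--355.

\bibitem{Gi} D.~Giraudo, Bound on the maximal function associated to the law of the iterated logarithms for Bernoulli random fields. arXiv:1909.10943.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Ma} P.~Major, Approximation of partial sums of i.i.d.\ r.v.s when the summands have only two moments. \emph{Z. Wahrsch. Verw. Gebiete} 35 (1976), 221--229.

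\bibitem{Mo} G.~J.~Morrow, Approximation of rectangular sums of $B$-valued random variables. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 265--291.

\bibitem{PiS17} V.~Pilipauskait\.e and D.~Surgailis, Scaling transition for nonlinear random fields with long-range dependence. \emph{Stochastic Process. Appl.} 127 (2017), 2751--2779.

\bibitem{PiS21} V.~Pilipauskait\.e and D.~Surgailis, Scaling limits of linear random fields on $\Z^2$ with general dependence axis. arXiv:2002.11453.

\bibitem{Po} D.~Pollard, \emph{Empirical Processes: Theory and Applications}. IMS, 1990.

\bibitem{PuS} D.~Puplinskait\.e and D.~Surgailis, Scaling transition for long-range dependent Gaussian random fields. \emph{Stochastic Process. Appl.} 125 (2015), 2256--2271.

\bibitem{SX} H.~Sang and Y.~Xiao, Exact moderate and large deviations for linear random fields. arXiv:1709.00140.

\bibitem{Str} V.~Strassen, An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 3 (1964), 211--226.

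\bibitem{S19} D.~Surgailis, Anisotropic scaling limits of long-range dependent linear random fields on $\Z^3$. arXiv:1805.03570.

\bibitem{S20} D.~Surgailis, Scaling transition and edge effects for negatively dependent linear random fields on $\Z^2$. arXiv:1904.05134.

\bibitem{VW} A.~W.~van der Vaart and J.~A.~Wellner, \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{WLG} Q.~Wang, Y.-X.~Lin and C.~M.~Gulati, Strong approximation for long memory processes with applications. \emph{J. Theoret. Probab.} 16 (2003), 377--389.

\bibitem{Wi} M.~J.~Wichura, Some Strassen-type laws of the iterated logarithm for multiparameter stochastic processes with independent increments. \emph{Ann. Probab.} 1 (1973), 272--296.

\end{thebibliography}

\end{document}
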